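\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Short proofs of two theorems on gKdV]{Short proofs of two theorems of Tao on the generalised Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53}

\begin{abstract}
We give elementary proofs of two theorems of Tao on the equation $u_t+u_{xxx}=\mu(|u|^{p-1}u)_x$. The first theorem transfers spacetime bounds from the case $p=5$ to the quintic nonlinear Schr\"odinger equation. We derive it from an $H^2$ energy estimate and Fatou's lemma, with no dispersive estimates, and obtain an explicit bound. The second is the monotonicity formula for the defocusing equation with $p\geq\sqrt3$. We derive it from one application of the Cauchy--Schwarz inequality, and show that the underlying functional inequality fails for $1<p<\sqrt3$.
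\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$ and $\mu=\pm1$. This note is about real solutions of the generalised Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\partial_t u+\partial_{xxx}u=\mu\,\partial_x(|u|^{p-1}u),
\end{equation}
which is called defocusing if $\mu=+1$ and focusing otherwise. We work with \emph{Schwartz solutions}: smooth solutions all of whose derivatives decay rapidly in $x$, locally uniformly in $t$. Their mass and energy
$$ M(u):=\int_\R |u|^2\,dx,\qquad E(u):=\int_\R \Big(\frac12u_x^2+\frac{\mu}{p+1}|u|^{p+1}\Big)\,dx $$
do not depend on time.

Tao's paper \cite{tao} has two main theorems, which are independent of each other. We give a simpler proof of each, at full strength.

\subsection{Scattering bounds}

For $p=5$, scattering for \eqref{gkdv} is governed by the $L^5_xL^{10}_t$ norm \cite{kpv}. For the nonlinear Schr\"odinger (NLS) equation
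\begin{equation}\label{nls}
-i\partial_tu+\partial_{xx}u=\mu|u|^4u,
\end{equation}
which also conserves mass, it is governed by the $L^6_{t,x}$ norm. The two scattering conjectures in \cite{tao} ask for a bound on these norms by a function of the mass, the mass being below that of the ground state if $\mu=-1$. The first theorem of \cite{tao} relates the two conjectures. We prove it in the following explicit form.

\begin{theorem}[gKdV bounds imply NLS bounds]\label{main1}
Let $p=5$, $\mu=\pm1$ and $m>0$. Suppose that $f:[0,m)\to[0,\infty)$ is a function such that
\begin{equation}\label{hyp}
\|w\|_{L^5_xL^{10}_t(I\times\R)}\leq f(M(w))
\end{equation}
for every compact interval $I$ and every Schwartz solution $w:I\times\R\to\R$ of \eqref{gkdv} with $M(w)<m$. Then every Schwartz solution $u:I\times\R\to\C$ of \eqref{nls} with $I$ compact and $M(u)<\sqrt{5/6}\,m$ satisfies
\begin{equation}\label{goal}
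\|u\|_{L^6_{t,x}(I\times\R)}^6\leq 8\,M(u)^{1/2}\,f\big(\sqrt{6/5}\,M(u)\big)^5.
\end{equation}
\end{theorem}

As in \cite{tao}, we use $u$ as the envelope of a gKdV wave packet, an idea found earlier in \cite{boydchen}, \cite{cct}, \cite{schneider}. The proof in \cite{tao} goes on to use the smoothing, maximal function and Strichartz estimates of \cite{kpv}, a perturbation argument in critical norms iterated over subintervals, and a commutator estimate for $|\nabla_x|^{1/6}$. Critical perturbation theory is also the basis of the converse theorem of Killip, Kwon, Shao and Visan \cite{kksv} and of the variant in \cite{ms}, which have to treat rough data and infinite time intervals.

None of this is needed for Theorem \ref{main1}. The main observation is that the packet passes each point $x$ so quickly that its envelope is frozen during the passage. Integration in $t$ therefore measures the envelope at one instant, and $x$ determines which instant. In the limit, the $L^5_xL^{10}_t$ norm in \eqref{hyp} directly controls the $L^5_tL^{10}_x$ norm of $u$, and this norm and the mass control the $L^6_{t,x}$ norm. Since we need only a lower bound on the gKdV norm, it is enough to approximate in $L^\infty$. That can be done by correcting the higher harmonics and applying Gronwall's inequality, the classical method of Kirrmann, Schneider and Mielke \cite{ksm}; a similar correction appears in \cite{tao}.

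Dodson has since proved the NLS conjecture \cite{dodson1}, \cite{dodson2} and the defocusing gKdV conjecture \cite{dodson3}. We make no use of these much deeper results.

\subsection{Monotonicity of the centres}

Now let $\mu=+1$. Write $\rho:=u^2$ and $e:=\frac12u_x^2+\frac1{p+1}|u|^{p+1}$. The centres of mass and energy of a non-zero solution are
$$ \langle x\rangle_M:=\frac1{M(u)}\int_\R x\rho\,dx,\qquad
\langle x\rangle_E:=\frac1{E(u)}\int_\R xe\,dx. $$
The second theorem of \cite{tao} compares their velocities.

\begin{theorem}[Monotonicity formula]\label{main2}
Suppose that $\mu=+1$ and $p\geq\sqrt3$. Every non-zero Schwartz solution $u:\R\times\R\to\R$ of \eqref{gkdv} satisfies
\begin{equation}\label{mono}
\partial_t\langle x\rangle_M-\partial_t\langle x\rangle_E
\geq\frac1{2M(u)E(u)}\Big(\frac{p-1}{p+1}\int_\R|u|^{p+1}\,dx\Big)^2>0,
\end{equation}
so that $\langle x\rangle_E-\langle x\rangle_M$ is strictly decreasing. Moreover, for every function $x:\R\to\R$ and every compact interval $I$,
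\begin{equation}\label{disp}
\sup_{t\in I}\int_\R|x-x(t)|\,[\rho(t,x)+e(t,x)]\,dx\geq\gamma\,|I|^{1/p},
\end{equation}
where $\gamma>0$ depends only on $p$, $M(u)$ and $E(u)$. In particular the supremum over all $t\in\R$ is infinite.
\end{theorem}

The proof in \cite{tao} introduces five normalised parameters, bounds the determinant and minors of a $3\times3$ Gram matrix, and then studies a discriminant. We replace these steps by the single line \eqref{cs} below, which is the one consequence of the positivity of that matrix that is needed. Examining when this line is nearly an equality also explains the threshold $\sqrt3$, which was thought in \cite{tao}, \cite{stein} to come from the method; see Remark \ref{sharp}.

The quantitative form of Theorem \ref{main2} is not claimed as new. Steinerberger \cite{stein} extracted a lower bound of the form \eqref{mono} from the Gram matrix argument, and growth by an unspecified power of $|I|$ is noted in \cite{tao}. Our passage from \eqref{mono} to \eqref{disp} uses H\"older's inequality in the way that \cite{stein} does. Applications of the formula can be found in \cite{dodson3}, \cite{flpv}, \cite{ks}, \cite{stein}. The motion of the two centres has also been studied for the focusing equation in the recent preprints\footnote{Only excerpts of these two preprints were available to us for comparison.} \cite{foc1}, \cite{foc2}.

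\section{Notation and local theory}\label{notation-sec}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$. The permitted dependence of $C$ is given in each section. The norm of $L^q(\R)$ is $\|\cdot\|_q$, the real $L^2$ inner product is $\langle\cdot,\cdot\rangle$, and
$$ \|w\|_{L^5_xL^{10}_t(I\times\R)}^5:=\int_\R\Big(\int_I|w(t,x)|^{10}\,dt\Big)^{1/2}dx. $$
We set $\|v\|_{H^2}^2:=\|v\|_2^2+\|v_{xx}\|_2^2$, and recall that
\begin{equation}\label{sob}
\|v_x\|_2+\|v\|_\infty+\|v_x\|_\infty\lesssim\|v\|_{H^2}.
\end{equation}

The only result on \eqref{gkdv} that we quote is classical local existence, due to Kato \cite{kato}: \emph{for $p=5$, every real Schwartz function is the initial value of a Schwartz solution $w$ on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then $\|w(t)\|_{H^2}$ is unbounded on $[0,T^*)$.}

\section{From gKdV bounds to NLS bounds}

Here we prove Theorem \ref{main1}. We may assume that $I=[0,T]$ and $M(u)>0$. We call the variables of the NLS solution $(\tau,y)$, so that \eqref{nls} reads
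\begin{equation}\label{nls2}
u_\tau+iu_{yy}=i\mu|u|^4u.
\end{equation}
Let $\eps>0$ be small. Implied constants in this section may depend on $u$ and $T$, but not on $\eps$. None of them will enter the final bound.

We first construct the wave packet. For $x\in\R$ and $t\in I_\eps:=[0,T/(3\eps^2)]$, put
$$ \theta:=x+t,\qquad \tau:=3\eps^2t,\qquad y:=\eps(x+3t). $$
On functions of $(\theta,\tau,y)$ we have $\partial_x=\partial_\theta+\eps\partial_y$ and
\begin{equation}\label{chain}
\partial_t+\partial_x^3=(\partial_\theta+3\eps\partial_y)(1+\partial_\theta^2)
+3\eps^2(\partial_\tau+\partial_\theta\partial_y^2)+\eps^3\partial_y^3.
\end{equation}
Let $c:=(3/10)^{1/4}$ and $z:=c\,e^{i\theta}u(\tau,y)$, and define
$$ U:=2\Re z,\qquad V:=-2\mu\Re\Big(\frac58|z|^2z^3+\frac1{24}z^5\Big),\qquad
W:=\eps^{1/2}(U+\eps^2V). $$
Then
\begin{equation}\label{cancel}
(1+\partial_\theta^2)U=0,\qquad
3(\partial_\tau+\partial_\theta\partial_y^2)U+\partial_\theta(1+\partial_\theta^2)V=\mu\,\partial_\theta(U^5).
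\end{equation}
To check the second identity, expand $U^5=2\Re(10|z|^4z+5|z|^2z^3+z^5)$. The first harmonics agree by \eqref{nls2}, because $10c^4=3$. The third and fifth agree because $1+\partial_\theta^2$ multiplies them by $-8$ and $-24$.

Let $R:=(\partial_t+\partial_x^3)W-\mu\partial_x(W^5)$. By \eqref{chain} and \eqref{cancel}, its terms of order $\eps^{1/2}$, $\eps^{3/2}$ and $\eps^{5/2}$ vanish. So $R$ is a finite sum of terms $\eps^{\alpha}e^{ik\theta}g(\tau,y)$, where $\alpha\geq7/2$ and $g$ is independent of $\eps$ and Schwartz in $y$, uniformly for $\tau\in[0,T]$. Each function $e^{ik\theta}g$ has $H^2_x$ norm $O(\eps^{-1/2})$. Hence, for $t\in I_\eps$,
\begin{equation}\label{sizes}
\|R\|_{H^2}\lesssim\eps^3,\qquad \|W\|_{H^2}\lesssim1,\qquad
\|\partial_x^jW\|_\infty\lesssim\eps^{1/2}\quad(0\leq j\leq3).
\end{equation}

The mass of $W(0)$ is
$$ 2c^2\int_\R\Big(|u(0,y)|^2+\Re\big[e^{2iy/\eps}u(0,y)^2\big]\Big)\,dy+O(\eps^2)
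=\sqrt{6/5}\,M(u)+O(\eps), $$
by an integration by parts. We can therefore choose $\kappa=1+O(\eps)$ so that $\kappa W(0)$ has mass exactly\footnote{Because of this normalisation, $f$ need not be monotone or locally bounded.} $\sqrt{6/5}\,M(u)$, which is less than $m$. Let $w$ be the Schwartz solution of \eqref{gkdv} with $w(0)=\kappa W(0)$.

\begin{lemma}\label{approx}
If $\eps$ is small enough, then $w$ exists on all of $I_\eps$, and $\|w(t)-W(t)\|_{H^2}\lesssim\eps$ there.
\end{lemma}

\begin{proof}
Let $v:=w-W$ and $X(t):=\|v(t)\|_{H^2}$. Then $X(0)\lesssim\eps$ and
$$ v_t+v_{xxx}=\mu\,\partial_x\big((W+v)^5-W^5\big)-R. $$
Since $\partial_x^3$ is skew-adjoint, \eqref{sizes} gives
$$ \frac12\frac{d}{dt}X^2=\mu\sum_{j=0,2}\big\langle\partial_x^jv,\ \partial_x^{j+1}\big((W+v)^5-W^5\big)\big\rangle+O(\eps^3X). $$
Consider an interval $[0,t_1]\subset I_\eps$ on which $w$ exists and $X\leq\eps^{1/2}$. Expand the second entry of each inner product by the Leibniz rule. Every term is a product of five factors $\partial_x^\ell v$ or $\partial_x^\ell W$, at least one of the first kind, with at most three derivatives in total. The terms containing $v_{xxx}$ add up to $5w^4v_{xxx}$, and
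$$ \langle v_{xx},5w^4v_{xxx}\rangle=-10\int_\R w^3w_xv_{xx}^2\,dx=O(\eps^2X^2) $$
by \eqref{sob} and \eqref{sizes}. Any other term contains $v_{xx}$ at most once. Estimate its highest derivative of $v$ in $L^2$ by $O(X)$, and each of the other four factors in $L^\infty$ by $O(\eps^{1/2})$. Its contribution is again $O(\eps^2X^2)$. Thus
$$ \frac{d}{dt}X^2\lesssim\eps^2X^2+\eps^3X\lesssim\eps^2(X^2+\eps^2). $$
As $\eps^2t_1\leq T/3$, Gronwall's inequality gives $X\leq C\eps$ on $[0,t_1]$, with $C$ independent of $t_1$ and $\eps$. Once $C\eps<\eps^{1/2}$, continuity and the continuation criterion of Section \ref{notation-sec} extend the solution and this bound to all of $I_\eps$.
\end{proof}

From the lemma and \eqref{sob} we retain only that
\begin{equation}\label{unif}
\eps^{-1/2}w=U+O(\eps^{1/2})\quad\text{uniformly on }I_\eps\times\R.
\end{equation}

We now exchange the roles of space and time. In place of $(x,t)$, use the coordinates $s:=-\eps^2x$ and $y=\eps(x+3t)$, in which
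$$ \tau=s+\eps y,\qquad \theta=\frac{y}{3\eps}-\frac{2s}{3\eps^2}. $$
Set $F_\eps(s,y):=\eps^{-1/2}e^{-i\theta}w(t,x)$ if $0\leq\tau\leq T$, and $F_\eps(s,y):=0$ otherwise. We have $dt=dy/(3\eps)$ for fixed $x$, and $|dx|=\eps^{-2}|ds|$. The powers of $\eps$ cancel, and \eqref{hyp} gives
\begin{equation}\label{swap}
\int_\R\|F_\eps(s)\|_{10}^5\,ds=\sqrt3\,\|w\|_{L^5_xL^{10}_t(I_\eps\times\R)}^5
\leq\sqrt3\,f\big(\sqrt{6/5}\,M(u)\big)^5.
\end{equation}

Fix $0<s<T$ and let $\eps\to0$ along a sequence. By \eqref{unif},
$$ F_\eps(s,y)-c\,u(s,y)-c\,e^{-2i\theta}\,\overline{u(s,y)}\longrightarrow0 $$
locally uniformly in $y$. By the Riemann--Lebesgue lemma, $F_\eps(s)\to c\,u(s)$ in the sense of distributions. Testing against smooth compactly supported functions of unit $L^{10/9}$ norm, we get
$$ c\,\|u(s)\|_{10}\leq\liminf_{\eps\to0}\|F_\eps(s)\|_{10}. $$
Fatou's lemma and \eqref{swap} now yield
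$$ \int_0^T\|u(s)\|_{10}^5\,ds\leq\sqrt3\,c^{-5}f\big(\sqrt{6/5}\,M(u)\big)^5. $$
Finally, $\|u(s)\|_6^6\leq M(u)^{1/2}\|u(s)\|_{10}^5$ by the Cauchy--Schwarz inequality, and $\sqrt3\,c^{-5}<8$. This gives \eqref{goal} and completes the proof of Theorem \ref{main1}.

\section{Proof of monotonicity and dispersion}

We turn to Theorem \ref{main2}. Write $M=M(u)$ and $E=E(u)$; implied constants now depend only on $p$, $M$ and $E$. At a given time put
$$ A:=-u_{xx},\qquad B:=|u|^{p-1}u, $$
$$ a:=\langle u,A\rangle=\int_\R u_x^2\,dx,\qquad b:=\langle u,B\rangle=\int_\R|u|^{p+1}\,dx. $$
The equation is $u_t=(A+B)_x$. The function $B$ is $C^1$, and $B$ and $B_x$ decay rapidly, so we may integrate by parts to find
\begin{align*}
J&:=-\frac{d}{dt}\int_\R x\rho\,dx=2\langle u+xu_x,A+B\rangle=3a+\frac{2p}{p+1}b,\\
K&:=-\frac{d}{dt}\int_\R xe\,dx=\big\langle u_x-x(A+B),(A+B)_x\big\rangle=\frac12\langle3A+B,A+B\rangle.
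\end{align*}
The left side of \eqref{mono} is $(MK-EJ)/(ME)$.

Since $\langle A,B\rangle=p\int_\R|u|^{p-1}u_x^2\,dx\geq0$ and $4\geq2\sqrt3$, we have
\begin{equation}\label{cs}
2K=3\|A\|_2^2+4\langle A,B\rangle+\|B\|_2^2\geq\|\sqrt3A+B\|_2^2\geq\frac{(\sqrt3a+b)^2}{M},
\end{equation}
where the last step is the Cauchy--Schwarz inequality against $u$. Multiply by $M$ and subtract $2EJ=(a+\frac2{p+1}b)(3a+\frac{2p}{p+1}b)$ to obtain
\begin{equation}\label{gap}
2(MK-EJ)\geq2\Big(\sqrt3-\frac{p+3}{p+1}\Big)ab+\Big(\frac{p-1}{p+1}\Big)^2b^2.
\end{equation}
The coefficient of $ab$ is non-negative exactly when $p\geq\sqrt3$, and \eqref{mono} follows.

Next let $D$ be the left side of \eqref{disp}. It is positive, and we may assume that it is finite. For $t\in I$, Markov's inequality places at least half of the mass within distance $2D/M$ of $x(t)$. H\"older's inequality on that interval gives
$$ (M/2)^{p+1}\leq b^2\,(4D/M)^{p-1}. $$
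By \eqref{mono}, the derivative of $\langle x\rangle_M-\langle x\rangle_E$ is therefore at least a positive constant times $D^{1-p}$ throughout $I$. But the two centres lie within $D/M$ and $D/E$ of $x(t)$, so their difference is $O(D)$ on $I$. Hence $|I|\,D^{1-p}\lesssim D$. This is \eqref{disp}, and Theorem \ref{main2} is proved.

\begin{remark}\label{sharp}
The formulas for $J$ and $K$ in terms of $a,b,A,B$ make sense for any real $u\in C_c^\infty(\R)$. \emph{For every $1<p<\sqrt3$ there is such a function with $MK<EJ$.}

To see this, we make \eqref{cs} nearly an equality by arranging that $B\approx u$ on one region and $\sqrt3A\approx u$ on another. Fix $\eta>0$. Take $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1$, and a real $\psi\in C_c^\infty((-1,0))$ with $\int\psi^2=2\eta$. Let
$$ u(x):=\chi(x/L)+L^{-1/2}\psi(x/L^2)\cos(3^{-1/4}x). $$
The two summands have disjoint supports. On the first support, $u_x$ and $A$ have $L^2$ norm $o(L^{1/2})$ as $L\to\infty$. On the second, the same is true of $B$ and of $\sqrt3A-u$. Consequently
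$$ \frac1L\,(M,\ 2K,\ a,\ b)\longrightarrow
\Big(\eta+\int\chi^2,\ \ \eta+\int\chi^{2p},\ \ \frac\eta{\sqrt3},\ \ \int\chi^{p+1}\Big). $$
Now let $\chi$ increase to the indicator function of $(0,1)$. The limit above tends to $(\eta+1,\eta+1,\eta/\sqrt3,1)$, and for these values $2MK=(\sqrt3a+b)^2$. Thus $2(MK-EJ)/L^2$ can be made arbitrarily close to
$$ 2\Big(\sqrt3-\frac{p+3}{p+1}\Big)\frac{\eta}{\sqrt3}+\Big(\frac{p-1}{p+1}\Big)^2, $$
which is negative if $p<\sqrt3$ and $\eta$ is large.

So $\sqrt3$ is the exact threshold for the fixed-time inequality $MK>EJ$. The example does not decide whether the dispersion estimate \eqref{disp} holds for smaller $p$.
\end{remark}

\end{document}
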